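\documentclass[oneside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{claim}{Claim}[section]
\newtheorem{prop}[claim]{Proposition}
\newcommand{\parbf}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\parit}[1]{\par\medskip\noindent\textit{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Ptwo}{\mathrm{P}_2}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{From Alexandrov to Lott--Villani--Sturm\\ without second derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Petrunin's theorem that nonnegative curvature in the
sense of Alexandrov implies nonnegative Ricci curvature in the sense of
Lott--Villani--Sturm. The geometric input is triangle comparison and the
existence of almost isometric charts.
\end{abstract}

\section*{Introduction}

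Fix an integer $m\ge1$. We write $\mathrm{Alex}[m,0]$ for the class of
$m$-dimensional nonnegatively curved Alexandrov spaces, each taken with its
$m$-dimensional Hausdorff measure. We write $\mathrm{CD}[m,0]$ for the class
defined by the weak curvature-dimension condition of \cite{LV,Sturm}; it is
recalled in Section~\ref{sec:prelim}.

\parbf{Main theorem (Petrunin).}
$\mathrm{Alex}[m,0]\subset\mathrm{CD}[m,0]$.
\medskip

This was asked in \cite{LV} and proved in \cite{Pet}. That proof derives a
Riccati inequality for the Laplacian of a potential along transport geodesics.
It needs the second variation formula \cite{Par}, DC calculus \cite{Per},
measure-valued Laplacians, gradient flows, quasigeodesics, and a reduction to
absolutely continuous measures. The later versions known to us, by Zhang and
Zhu \cite{ZZ} and by Serres \cite{Ser}, build on the same argument.
The proof below uses none of these tools.

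\parbf{About the proof.}
The main step can be seen in an exercise from linear algebra.
Let $S$ be a positive definite symmetric matrix and $Q(v)=\langle Sv,v\rangle$.
Suppose a quadratic form $Y\ge0$ satisfies $|\nabla Y(v)|\ge 2|Sv|$ for all
$v$. Then $Y\ge Q$. Indeed, at a point where $Y/Q$ takes its least value
$\theta$ we have $\nabla Y=\theta\nabla Q=2\theta Sv$, so $\theta\ge1$.

This argument hardly uses that $Y$ is quadratic. One can replace the least
value by the lower limit at the origin, and the gradient by one short step
downhill. Then $Y$ needs no derivatives at all.

Now stop an optimal transport at a time $t\in(0,1)$. The initial and final
positions of a particle are Lipschitz functions of its present position. Let
$S_0$ and $S_1$ be the symmetric factors in the polar decompositions of their
differentials. The Kantorovich potentials provide two nonnegative functions $X$
and $Y$. Hinge comparison bounds their slopes from below, so the exercise gives
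$X\ge\langle S_0v,v\rangle$ and $Y\ge\langle S_1v,v\rangle$ up to small errors.
Point-on-side comparison gives $(1-t)X+tY\le|v|^2$. Hence
\[(1-t)S_0+tS_1\le \mathrm{Id},\]
and the required inequality for the Jacobians follows on taking the trace.

Several ingredients are borrowed. Passing from Jacobians to entropy is McCann's
method \cite{McC}. On a Riemannian manifold, Cordero-Erausquin, McCann and
Schmuckenschl\"ager \cite{CMS} express the differential of an optimal map
through the Hessian of a function like $Y$; our Proposition~\ref{key} is a
substitute for their formula. Claim~\ref{lip} is a known estimate, see
\cite[Chapter~8]{Vil}. Almost isometric charts were applied to optimal
transport by Bertrand \cite{Ber} and by Rajala and Schultz \cite{RS}.
Comparison with a multiple of a subsolution is a standard device for eikonal
equations, see \cite{Ish}.

\parbf{Remark.}
The proof gives concavity along \emph{every} Wasserstein geodesic, and measures
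with a singular part need no separate treatment. Nonzero curvature bounds are
not considered here.

\section{Preliminaries}\label{sec:prelim}

\parbf{Prerequisite.}
We use Lebesgue's density theorem, Rademacher's theorem and the area formula in
$\RR^m$, see \cite{EG}. The facts we need about optimal transport and
Alexandrov spaces are stated below as (T1), (T2) and (A1)--(A3).

Throughout, $A\in\mathrm{Alex}[m,0]$; it is a proper geodesic space. Distance
is denoted by $|x-y|$, closed balls by $B(p,r)$, and push-forward by $\#$.
Both in $A$ and in $\RR^m$, $\vol$ is the $m$-dimensional Hausdorff measure,
normalized to be Lebesgue measure in $\RR^m$. Geodesics are minimizing, have
constant speed, and are defined on $[0,1]$.

\parbf{The condition to be verified.}
If the absolutely continuous part of a finite measure $\mu$ on $A$ or $\RR^m$
is $\rho\cdot\vol$, put
\[U_m\mu=\int\rho^{1-\frac1m}\,d\vol\]
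(for $m=1$ we read $0^0$ as $0$). Let $\Ptwo A$ be the space of compactly
supported probability measures on $A$ with the quadratic Wasserstein distance.
The condition $A\in\mathrm{CD}[m,0]$ says that any two elements of $\Ptwo A$
are joined by a geodesic $\mu_t$ for which $t\mapsto U_m\mu_t$ is concave.

For nonnegative numbers we have
$(\sum a_i)^{1-\frac1m}\le\sum a_i^{1-\frac1m}$. Therefore, for countable sums,
\begin{equation}\label{sub}
U_m\Bigl(\sum\nu_i\Bigr)\le\sum U_m\nu_i,
\end{equation}
with equality if the $\nu_i$ are concentrated on disjoint Borel sets.

\parbf{Optimal transport.}
Let $\mu_0,\mu_1\in\Ptwo A$. The following facts are contained in
\cite[7.22 and 5.10]{Vil}.
\begin{itemize}
\item[(T1)] There is a geodesic from $\mu_0$ to $\mu_1$ in $\Ptwo A$. Every
such geodesic has the form $\mu_t=e_t\#\Pi$, where $e_t(\gamma)=\gamma(t)$ and
$\Pi$ is a probability measure on the space of geodesics of $A$ such that
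$(e_0,e_1)\#\Pi$ is an optimal plan.
\item[(T2)] For an optimal plan $\pi$ there are functions
$\psi\colon\supp\mu_0\to\RR$ and $\varphi\colon\supp\mu_1\to\RR$ such that
$\varphi(y)-\psi(x)\le|x-y|^2$ for all $x$ and $y$, with equality on
$\supp\pi$.
\end{itemize}

\parbf{Comparison and charts.}
A point $p\in A$ is \emph{regular} if its tangent cone $\T_p$ is isometric to
$\RR^m$. For regular $p$ and each $q\in A$, choose a geodesic from $p$ to $q$
and let $\log_pq\in\T_p$ be its initial velocity; thus $|\log_pq|=|p-q|$.
An \emph{$L$-chart} is a bijection $p\mapsto\bar p$ from an open subset of $A$
to an open subset of $\RR^m$ which is $L$-Lipschitz together with its inverse.
\begin{itemize}
\item[(A1)] If $\gamma$ is a geodesic from $x$ to $y$, then for all $q\in A$
and $t\in[0,1]$,
\[(1-t)|x-q|^2+t|y-q|^2-t(1-t)|x-y|^2\le|\gamma(t)-q|^2.\]
\item[(A2)] If $p$ is regular, then $|a-b|\le|\log_pa-\log_pb|$ for all
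$a,b\in A$.
\item[(A3)] Almost every point is regular. For any $L>1$, every regular point
lies in the domain of an $L$-chart.
\end{itemize}
Here (A1) and (A2) are the point-on-side and hinge forms of triangle
comparison. For (A3) see \cite[10.6 and 9.4]{BGP}. A textbook reference is
\cite[Chapter~10]{BBI}.

We call $z\in W$ a \emph{density point} of a Borel set $W\subset A$ if
$\vol(B(z,r)\setminus W)=o(r^m)$ as $r\to0$. In a chart this is Lebesgue's
notion. The next claim says that near such a point one can step in almost the
desired direction and land in $W$.

\begin{claim}\label{step}
Let $W$ be a Borel set of regular points, $z$ a density point of $W$, and
$0<\delta<1$. Suppose $p\in W\setminus\{z\}$ is sufficiently close to $z$, and
put $r=\delta|p-z|$. Then for any $\xi\in\T_p$ there is $q\in W$ such that
\[|p-q|\le r\qquad\text{and}\qquad
\langle\log_pq,\xi\rangle\ge(1-\delta)\,r\,|\xi|.\]
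\end{claim}

\begin{proof}
Let $\omega$ be the volume of the unit ball in $\RR^m$. Take an $L$-chart
around $z$. For $p$ close to $z$, the image of $B(p,r)$ contains a Euclidean
ball of radius $r/L$, so $\vol B(p,r)\ge L^{-2m}\omega r^m$. Since
$B(p,r)\subset B(z,2r/\delta)$, we also have
$\vol(B(p,r)\setminus W)=o(r^m)$. As $L>1$ is arbitrary,
\[\liminf_{p\to z}\frac{\vol(B(p,r)\cap W)}{\omega r^m}\ge1.\]

Suppose that for some $\xi$ there is no such $q$; then $\xi\ne0$. The map
$\log_p$ sends $B(p,r)\cap W$ into a Euclidean ball of radius $r$ with a cap of
height $\delta r$ removed. That set has volume $c\,\omega r^m$, where
$c=c(m,\delta)<1$. By (A2), $\log_p$ does not decrease Hausdorff measure, so
$\vol(B(p,r)\cap W)\le c\,\omega r^m$. This is impossible for $p$ close to $z$.
\end{proof}

\parbf{Change of variables.}
Let $\nu$ be a finite measure on the domain of an $L$-chart, and let $\bar\nu$
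be its image in $\RR^m$. The chart multiplies volume by a function $h$ with
$L^{-m}\le h\le L^m$, and it divides densities by $h$. Thus it multiplies
$\rho^{1-\frac1m}\cdot\vol$ by $h^{\frac1m}$, and
\begin{equation}\label{chart}
L^{-1}\,U_m\nu\le U_m\bar\nu\le L\,U_m\nu.
\end{equation}

\begin{claim}\label{area}
Let $g\colon\RR^m\to\RR^m$ be Lipschitz and $J=|\det dg|$. If $\nu$ is a finite
measure on $\RR^m$ with absolutely continuous part $\rho\cdot\vol$, then
\[U_m(g\#\nu)\le\int\rho^{1-\frac1m}J^{\frac1m}\,d\vol.\]
\end{claim}

\begin{proof}
Put $J=0$ where $g$ is not differentiable. By the area formula, $g$ sends
$\{J=0\}$, as well as any null set, to a null set. By the same formula, it
pushes the restriction of $\rho\cdot\vol$ to $\{J>0\}$ to the measure with
density
\[\sigma(w)=\sum_{g(v)=w,\ J(v)>0}\frac{\rho(v)}{J(v)}.\]
So $\sigma\cdot\vol$ is the absolutely continuous part of $g\#\nu$. Now
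$\sigma(w)^{1-\frac1m}$ is at most the sum of $(\rho/J)^{1-\frac1m}$ over the
same points $v$. By the area formula again, the integral of this sum is
$\int_{\{J>0\}}(\rho/J)^{1-\frac1m}J\,d\vol$.
\end{proof}

\section{Games with two gap functions}\label{sec:gaps}

Fix a geodesic in $\Ptwo A$ from $\mu_0$ to $\mu_1$ and a time $t\in(0,1)$.
Take $\Pi$ from (T1), and take $\psi,\varphi$ from (T2) for the plan
$(e_0,e_1)\#\Pi$. Since $A$ is proper, the sets $\Gamma=\supp\Pi$ and
$Z=e_t\Gamma$ are compact.

\begin{claim}\label{lip}
There are Lipschitz maps $x,y\colon Z\to A$, written $p\mapsto x_p$ and
$p\mapsto y_p$, such that every $\gamma\in\Gamma$ with $\gamma(t)=p$ runs from
$x_p$ to $y_p$. In particular, $\mu_0=x\#\mu_t$ and $\mu_1=y\#\mu_t$.
\end{claim}

\begin{proof}
Let $\gamma,\gamma'\in\Gamma$ run from $a$ to $b$ and from $a'$ to $b'$.
Apply (A1) to $\gamma$ with $q=\gamma'(t)$, and then to $\gamma'$ with $q=a$
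and $q=b$. We get
\begin{align*}
|\gamma(t)-\gamma'(t)|^2\ge{}&(1-t)^2|a-a'|^2+t^2|b-b'|^2\\
&+t(1-t)\bigl(|a-b'|^2+|a'-b|^2-|a-b|^2-|a'-b'|^2\bigr).
\end{align*}
The last bracket is nonnegative by (T2).
\end{proof}

For $p\in Z$ we have $|x_p-p|=t|x_p-y_p|$ and $|y_p-p|=(1-t)|x_p-y_p|$.
By the equality in (T2), we may therefore define
\[f(p)=\psi(x_p)+\frac{|x_p-p|^2}{t}=\varphi(y_p)-\frac{|y_p-p|^2}{1-t}.\]
The \emph{gap functions} of $p\in Z$ are the following functions of $q\in Z$:
\begin{align*}
X_p(q)&=|x_p-q|^2-|x_p-p|^2-t\,\bigl(f(q)-f(p)\bigr),\\
Y_p(q)&=|y_p-q|^2-|y_p-p|^2+(1-t)\bigl(f(q)-f(p)\bigr).
\end{align*}
Reversing time replaces $t,\psi,\varphi,f$ by $1-t,-\varphi,-\psi,-f$. It
exchanges $x$ with $y$ and $X$ with $Y$, so whatever we prove for one gap
function has a counterpart for the other.

\begin{claim}\label{gaps}
Let $z,p,q\in Z$.
\begin{itemize}
\item[\textup{(a)}] $X_p(q)\ge0$ and $Y_p(q)\ge0$.
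\item[\textup{(b)}] $(1-t)X_p(q)+tY_p(q)\le|p-q|^2$.
\item[\textup{(c)}] If $p$ is regular and $\xi=\log_py_z-\log_py_p$, then
$|\xi|\ge|y_z-y_p|$ and
\[Y_z(q)-Y_z(p)\le-2\langle\log_pq,\xi\rangle+\tfrac1t|p-q|^2.\]
\end{itemize}
\end{claim}

\begin{proof}
(a) By the triangle and Cauchy--Schwarz inequalities,
$|x_p-y_q|^2\le\frac1t|x_p-q|^2+\frac1{1-t}|y_q-q|^2$. Together with (T2), this
gives
\[f(q)=\varphi(y_q)-\frac{|y_q-q|^2}{1-t}
\le\psi(x_p)+\frac{|x_p-q|^2}{t}
=f(p)+\frac{|x_p-q|^2-|x_p-p|^2}{t}.\]
So $X_p(q)\ge0$. For $Y_p$, reverse time.

(b) The terms with $f$ cancel, and what remains is (A1).

(c) The bound on $|\xi|$ is (A2). Put $v=\log_pq$. Squaring (A2), we get
\[|a-q|^2-|a-p|^2\le|v|^2-2\langle v,\log_pa\rangle
\quad\text{for all }a\in A.\]
The vectors $\log_px_p$ and $\log_py_p$ have lengths $t\ell$ and $(1-t)\ell$,
where $\ell=|x_p-y_p|$. By (A2) they are at least $\ell$ apart, so
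$\frac{1-t}t\log_px_p=-\log_py_p$. Using (a), we obtain
\begin{align*}
Y_z(q)-Y_z(p)
&\le Y_z(q)-Y_z(p)+\tfrac{1-t}tX_p(q)\\
&=|y_z-q|^2-|y_z-p|^2+\tfrac{1-t}t\bigl(|x_p-q|^2-|x_p-p|^2\bigr)\\
&\le\tfrac1t|v|^2-2\bigl\langle v,\ \log_py_z+\tfrac{1-t}t\log_px_p\bigr\rangle\\
&=\tfrac1t|v|^2-2\langle v,\xi\rangle.\qedhere
\end{align*}
\end{proof}

Here is the nonsmooth form of the exercise from the introduction.

\begin{prop}\label{key}
Let $W\subset Z$ be a Borel set of regular points in the domain of an $L$-chart
$p\mapsto\bar p$. Let $z$ be a density point of $W$ with $\bar z=0$, and let
$S$ be a positive definite symmetric matrix. If
\[L\,|y_p-y_z|\ge|S\bar p|-o(|\bar p|)\]
as $p\to z$ in $W$, then
\[L^2\,Y_z(p)\ge\langle S\bar p,\bar p\rangle-o(|\bar p|^2)\]
as $p\to z$ in $W$. The same holds with $x$ and $X$ in place of $y$ and $Y$.
\end{prop}

\begin{proof}
Put $Q(p)=\langle S\bar p,\bar p\rangle$ and
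\[\theta=\liminf_{p\to z,\ p\in W\setminus\{z\}}\frac{Y_z(p)}{Q(p)}.\]
By \ref{gaps}(a) and (b), $0\le\theta<\infty$. We must show that
$\theta\ge L^{-2}$.

Fix $\delta\in(0,1)$, and let $p\to z$ along a sequence that realizes the lower
limit. Take $\xi$ as in \ref{gaps}(c), and then $r=\delta|p-z|$ and $q\in W$ as
in \ref{step}. These two claims show that the step from $p$ to $q$ lowers $Y_z$
by
\begin{align*}
Y_z(p)-Y_z(q)&\ge2(1-\delta)\,r\,|y_p-y_z|-\frac{r^2}t\\
&\ge\frac{2(1-\delta)}L\,r\,|S\bar p|-\frac{r^2}t-o(|\bar p|^2).
\end{align*}

On the other hand, $0<|q-z|\le2|p-z|$, so the definition of $\theta$ gives
$Y_z(q)\ge\theta Q(q)-o(|\bar p|^2)$, while
$Y_z(p)=\theta Q(p)+o(|\bar p|^2)$. Since $S$ is positive definite,
$Q(p)-Q(q)\le2\langle S\bar p,\bar p-\bar q\rangle\le2Lr|S\bar p|$. Hence
\[Y_z(p)-Y_z(q)\le2\theta L\,r\,|S\bar p|+o(|\bar p|^2).\]

Let $\lambda>0$ be the least eigenvalue of $S$. Then
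$|S\bar p|\ge\lambda|\bar p|$, and
$\delta|\bar p|/L\le r\le\delta L|\bar p|$. Compare the two estimates, divide
by $2r|S\bar p|$ and pass to the limit:
\[\frac{1-\delta}L-\frac{\delta L}{2t\lambda}\le\theta L.\]
Letting $\delta\to0$ gives $\theta\ge L^{-2}$. For the last statement, reverse
time.
\end{proof}

\section{Proof of the main theorem}

We will prove that
\begin{equation}\label{goal}
(1-t)\,U_m\mu_0+t\,U_m\mu_1\le U_m\mu_t
\end{equation}
for every geodesic in $\Ptwo A$ and every $t\in(0,1)$. A subarc of a geodesic
is a geodesic after reparametrization, so \eqref{goal} implies that $U_m$ is
concave along every geodesic. By (T1), this is enough. We keep the notation of
Section~\ref{sec:gaps} and fix $L>1$.

\parit{First we cut the transport into pieces that fit in charts.}
By (A3), $A$ splits into disjoint Borel sets $A_0,A_1,\dots$ such that
$\vol A_0=0$, and each $A_i$ with $i\ge1$ consists of regular points and lies
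in the domain of a chosen $L$-chart. For $p\in A_i$ let $\bar p$ be its image
in that chart; for $p\in A_0$ put $\bar p=0$. Then $p\mapsto\bar p$ is
$L$-Lipschitz on each $A_i$, and \eqref{chart} holds for measures concentrated
on any one $A_i$. (For $i=0$ all its terms vanish.)

The set $Z$ splits into countably many Borel pieces
\[W=\{\,p\in Z\cap A_i: x_p\in A_j,\ y_p\in A_k\,\}.\]
It suffices to show that the restriction $\nu$ of $\mu_t$ to each piece
satisfies
\begin{equation}\label{piece}
(1-t)\,U_m(x\#\nu)+t\,U_m(y\#\nu)\le L^6\,U_m\nu.
\end{equation}
Indeed, sum over the pieces and use \ref{lip} and \eqref{sub}, with equality on
the right-hand side. This gives \eqref{goal} with an extra factor $L^6$ on the
right, and we let $L\to1$.

If $i=0$, then $W$ and its Lipschitz images $x(W)$ and $y(W)$ have zero volume,
so both sides of \eqref{piece} vanish. From now on $i\ge1$.

\parit{Next we estimate the Jacobians on one piece.}
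By \ref{lip}, the maps $\bar p\mapsto\overline{x_p}$ and
$\bar p\mapsto\overline{y_p}$ are Lipschitz on the image $\overline W$ of $W$.
Extend them to Lipschitz maps $g_0,g_1\colon\RR^m\to\RR^m$, and put
$J_n=|\det dg_n|$ for $n=0,1$.

Almost every $z\in W$ is a density point of $W$ such that $g_0$ and $g_1$ are
differentiable at $\bar z$. Fix such a point, and translate the chart of $W$ so
that $\bar z=0$. Let $D_n$ be the differential of $g_n$ there. Put
$S_n=(D_n^{\top}D_n)^{1/2}$ if $D_n$ is invertible, and $S_n=0$ otherwise.
In both cases $\det S_n=J_n(\bar z)$.

If $D_1$ is invertible, then as $p\to z$ in $W$,
\[L\,|y_p-y_z|\ge|g_1(\bar p)-g_1(0)|=|S_1\bar p|+o(|\bar p|),\]
and \ref{key} gives
$\langle S_1\bar p,\bar p\rangle\le L^2\,Y_z(p)+o(|\bar p|^2)$. If $S_1=0$,
this inequality holds by \ref{gaps}(a). In the same way,
$\langle S_0\bar p,\bar p\rangle\le L^2X_z(p)+o(|\bar p|^2)$.
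By \ref{gaps}(b),
\[(1-t)\langle S_0\bar p,\bar p\rangle+t\langle S_1\bar p,\bar p\rangle
\le L^2|p-z|^2+o(|\bar p|^2)\le L^4|\bar p|^2+o(|\bar p|^2).\]
Since $0$ is a density point of $\overline W$, every unit vector is a limit of
vectors $\bar p/|\bar p|$ with $p\to z$ in $W$. Therefore
\[(1-t)S_0+tS_1\le L^4\,\mathrm{Id}.\]
Take the trace, and apply the inequality of arithmetic and geometric means to
the eigenvalues of $S_0$ and of $S_1$. We get
\begin{equation}\label{jac}
(1-t)J_0^{\frac1m}+tJ_1^{\frac1m}\le L^4
\qquad\text{almost everywhere on }\overline W.
\end{equation}

\parit{Finally we integrate.}
Let $\rho\cdot\vol$ be the absolutely continuous part of $\bar\nu$; it is
concentrated on $\overline W$. The images of $x\#\nu$ and $y\#\nu$ in $\RR^m$
are $g_0\#\bar\nu$ and $g_1\#\bar\nu$. Applying \eqref{chart}, \ref{area},
\eqref{jac} and \eqref{chart} again, we obtain
\begin{align*}
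(1-t)\,U_m(x\#\nu)+t\,U_m(y\#\nu)
&\le L\int\rho^{1-\frac1m}
\Bigl((1-t)J_0^{\frac1m}+tJ_1^{\frac1m}\Bigr)\,d\vol\\
&\le L^5\,U_m\bar\nu\le L^6\,U_m\nu.
\end{align*}
This is \eqref{piece}, and the theorem is proved.\qed

\end{document}
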